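\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The exact bound in B\'ezout's identity]{The exact bound for the solutions of B\'ezout's polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the minimal solutions of B\'ezout's identity $AR+BS=1$ can be, given the degrees of $A$ and $B$ and the least modulus $\delta$ that either polynomial takes at a zero of the other. The answer is an explicit sum of powers of $\delta$ with binomial coefficients. It is exact for all $\delta$ in every $L^p$ norm on the unit circle, and for all small $\delta$ in the maximum norm of the coefficients. The proof rests on a sharp pointwise inequality, obtained by expanding a Cauchy integral over paths. We also treat more than two polynomials.
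\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be complex polynomials of degrees $N\ge1$ and $K\ge1$ that have no zero in common. B\'ezout's identity
\begin{equation}\label{bezout}
A(z)R(z)+B(z)S(z)=1,\qquad z\in\C,
\end{equation}
has exactly one polynomial solution with $\deg R\le K-1$ and $\deg S\le N-1$. We call $R$ and $S$ the \emph{minimal solutions}. This paper is about their size, measured against
\[
\delta=\delta(A,B):=\min\{|A(z)|+|B(z)|: A(z)B(z)=0\}.
\]

The problem is a polynomial counterpart of the quantitative form of Carleson's corona theorem \cite{Car}, and it was studied by Fricain, Hartmann, Ross, and Timotin. In \cite{FHRT1} they obtained a bound whose constant depends on $A$. The main theorem of their second paper \cite{FHRT2} says that if the coefficients of $A$ and $B$ have modulus at most $1$, then those of $R$ and $S$ have modulus at most $C\delta^{-2}$. Here $C$ depends only on $N$ and $K$, and their proof puts factors such as $N^{K+1}3^{N+K}$ into it. They showed by an example that for $N=K$ the exponent cannot be lowered below $2-1/N$. They asked whether $2-1/\max(N,K)$ is the correct exponent, how the best constant depends on the degrees, and what happens for more than two polynomials.

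Our main result (Theorem~\ref{th:main}) replaces $C\delta^{-2}$, in the estimate of $S$, by
\begin{equation}\label{Phi}
\Phi_{N,K}(\delta):=\sum_{k=0}^{N-1}\binom{K+k-1}{k}\,\delta^{-1-k/N},
\end{equation}
and, in the estimate of $R$, by $\Phi_{K,N}(\delta)$. The larger of these two numbers is the exact extremal value (Theorem~\ref{th:sharp}). This holds for the whole range of $\delta$ when polynomials are measured in an $L^p$ norm on the unit circle, which includes the Euclidean norm of the coefficients. In the maximum norm of the coefficients it holds for all small $\delta$; for the remaining $\delta$ our upper and lower bounds differ by a factor of at most $\sqrt{\max(N,K)+1}$. In particular, the exponent $2-1/\max(N,K)$ is correct, and the best constant as $\delta\to0$ is $\binom{N+K-2}{N-1}$. The question on several polynomials is answered in Theorem~\ref{th:several}.

The coefficients in \eqref{Phi} are those of the Chaundy--Bullard identity \cite{CB,KS}, which is \eqref{bezout} for $A=z^N$ and $B=(1-z)^K$. Our key inequality (Theorem~\ref{th:pointwise}) says that this special case dominates all others at every point of the plane. As in \cite{FHRT2}, we start from a Cauchy integral for $S$. We do not estimate it along a contour. We expand it into finitely many terms by removing one zero at a time. The recursion that does this is a standard one for divided differences (see \cite{dB}). Weighted lattice paths are used in \cite{KS} to prove the Chaundy--Bullard identity, and the freedom to choose the order of removal has a probabilistic analogue in the gladiator game of \cite{KLN}. What we add is a rule for choosing this order, under which no term exceeds its value in the extremal case.

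\section{Preliminaries and the main result}

We write $\C_N[z]$ for the space of polynomials of degree at most $N$. For $A(z)=a_0+\dots+a_Nz^N$, put
\[
\|A\|:=\max_{0\le k\le N}|a_k|,
\]
and let $\|A\|_p$, $1\le p\le\infty$, be the $L^p$ norm of $A$ for normalized arc length on the unit circle. Then
\begin{equation}\label{norms}
|A(0)|\le\|A\|\le\|A\|_p\quad\text{and}\quad \|A\|_2\le\sqrt{N+1}\,\|A\|.
\end{equation}
The zeros of $A$ and $B$, repeated according to multiplicity, are $\alpha_1,\dots,\alpha_N$ and $\beta_1,\dots,\beta_K$. Thus $\delta=\min(\delta_A,\delta_B)$, where
\[
\delta_A:=\min_{j}|A(\beta_j)|\quad\text{and}\quad\delta_B:=\min_{i}|B(\alpha_i)|.
\]
Finally, let $\delta_*=\delta_*(N,K)$ be the positive solution of
\[
\delta_*^{-1/N}+\delta_*^{-1/K}=1 .
\]
Note that $1<\delta_*\le2^{\max(N,K)}$. We will see in Corollary~\ref{co:range} that $\delta\le\delta_*$ whenever $A$ and $B$ have norm at most $1$.

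\begin{Theorem}\label{th:main}
Let $\deg A=N$, $\deg B=K$, and $\delta=\delta(A,B)>0$, and let $R,S$ be the minimal solutions of \eqref{bezout}.
\begin{enumerate}
\item[(i)] If $1\le p\le\infty$ and $\|A\|_p,\|B\|_p\le1$, then
\[
\|R\|_p\le\Phi_{K,N}(\delta)\quad\text{and}\quad\|S\|_p\le\Phi_{N,K}(\delta).
\]
\item[(ii)] If $\|A\|,\|B\|\le1$, then
\[
\|R\|\le\sqrt{K+1}\,\Phi_{K,N}(\delta)\quad\text{and}\quad\|S\|\le\sqrt{N+1}\,\Phi_{N,K}(\delta).
\]
\item[(iii)] There is an $\eps>0$, depending only on $N$ and $K$, such that if $\|A\|,\|B\|\le1$ and $\delta\le\eps$, then
\[
\|R\|\le\Phi_{K,N}(\delta)\quad\text{and}\quad\|S\|\le\Phi_{N,K}(\delta).
\]
\end{enumerate}
\end{Theorem}

The proof is in Section~\ref{se:main}. The next theorem, proved in Section~\ref{se:examples}, shows that (i) and (iii) are exact. Set
\[
\Psi(\delta):=\max\{\Phi_{N,K}(\delta),\Phi_{K,N}(\delta)\}.
\]

\begin{Theorem}\label{th:sharp}
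Fix $N,K\ge1$ and $0<\delta<\delta_*$, and consider the pairs $A,B$ of degrees $N,K$ with $\delta(A,B)=\delta$.
\begin{enumerate}
\item[(i)] For $1\le p\le\infty$, the supremum of $\max\{\|R\|_p,\|S\|_p\}$ over the pairs with $\|A\|_p,\|B\|_p\le1$ equals $\Psi(\delta)$.
\item[(ii)] Some pair with $\|A\|,\|B\|\le1$ satisfies $\max\{\|R\|,\|S\|\}\ge\Psi(\delta)$.
\end{enumerate}
Moreover, $\Psi(\delta)=\Phi_{N,K}(\delta)$ when $N\ge K$ and $\delta\le1$.
\end{Theorem}

For comparison with the bound $C\delta^{-2}$ of \cite{FHRT2}, we record a simpler consequence.

\begin{Corollary}\label{co:power}
If $\|A\|,\|B\|\le1$ and $\delta>0$, then
\[
\|R\|\le\sqrt{K+1}\Big(\frac{\delta_*}{\delta}\Big)^{2-1/K}\quad\text{and}\quad
\|S\|\le\sqrt{N+1}\Big(\frac{\delta_*}{\delta}\Big)^{2-1/N}.
\]
Hence both norms are at most $\sqrt{n+1}\,(2^n/\delta)^{2-1/n}$, where $n=\max(N,K)$.
\end{Corollary}

\section{A separation lemma}

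It is shown in \cite[Section 3]{FHRT2} that the sets $\{|A|<\delta/3^N\}$ and $\{|B|<\delta/3^K\}$ are disjoint. We need the sharp form of this fact only to locate the possible values of $\delta$.

\begin{Lemma}\label{le:separation}
If $\delta=\delta(A,B)>0$, then
\[
\Big(\frac{|A(z)|}{\delta}\Big)^{1/N}+\Big(\frac{|B(z)|}{\delta}\Big)^{1/K}\ge1\quad\text{for all $z\in\C$.}
\]
\end{Lemma}

\begin{proof}
This is clear at the zeros of $AB$. For any other $z$, let $r>0$ and $\rho>0$ be the distances from $z$ to the zeros of $A$ and of $B$, respectively. Choose a zero $\alpha$ of $A$ with $|z-\alpha|=r$. For every $j$,
\[
|\alpha-\beta_j|\le|z-\beta_j|+r\le\frac{r+\rho}{\rho}\,|z-\beta_j|.
\]
Multiplying over $j$ and using $|B(\alpha)|\ge\delta$, we get $(|B(z)|/\delta)^{1/K}\ge\rho/(r+\rho)$. By symmetry, $(|A(z)|/\delta)^{1/N}\ge r/(r+\rho)$. Add the two inequalities.
\end{proof}

Taking $z=0$ and using \eqref{norms} gives the following.

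\begin{Corollary}\label{co:range}
If $\|A\|,\|B\|\le1$, and in particular if $\|A\|_p,\|B\|_p\le1$, then $\delta(A,B)\le\delta_*$.
\end{Corollary}

\section{Expanding the Cauchy integral}\label{se:expansion}

Throughout this section we assume that
\begin{equation}\label{monic}
A(\zeta)=\prod_{i=1}^N(\zeta-\alpha_i)\quad\text{and}\quad B(\zeta)=\prod_{j=1}^K(\beta_j-\zeta).
\end{equation}
Multiple zeros are allowed. Fix a point $z$ with $A(z)\ne0$. We will treat it as one more zero of $B$, so we put $\beta_0:=z$ and
\[
I_0:=\{1,\dots,N\},\qquad J_0:=\{0,1,\dots,K\}.
\]
Let $\Gamma$ be the positively oriented boundary of a union of disjoint closed disks, centered at the distinct zeros of $A$ and containing none of $\beta_0,\dots,\beta_K$. For $I\subseteq I_0$ and $J\subseteq J_0$, define
\[
T(I,J):=\frac1{2\pi\mathrm{i}}\int_\Gamma\frac{d\zeta}{\prod_{i\in I}(\zeta-\alpha_i)\prod_{j\in J}(\beta_j-\zeta)}.
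\]

\begin{Lemma}\label{le:cauchy}
We have $S(z)=A(z)\,T(I_0,J_0)$.
\end{Lemma}

\begin{proof}
By \eqref{bezout}, the integrand of $T(I_0,J_0)$ equals
\[
\frac{R(\zeta)}{B(\zeta)(z-\zeta)}+\frac{S(\zeta)}{A(\zeta)(z-\zeta)}.
\]
The first term is analytic on the disks. The second is $O(|\zeta|^{-2})$ at infinity, so its residues sum to zero. Its only possible pole outside the disks is $z$, where the residue is $-S(z)/A(z)$.
\end{proof}

Since $(\zeta-\alpha_i)+(\beta_j-\zeta)=\beta_j-\alpha_i$, for any $i\in I$ and $j\in J$ we have
\begin{equation}\label{recursion}
T(I,J)=\frac{T(I\setminus\{i\},J)+T(I,J\setminus\{j\})}{\beta_j-\alpha_i}.
\end{equation}
Moreover, by Cauchy's theorem and the behavior of the integrand at infinity,
\begin{equation}\label{boundary}
T(\varnothing,J)=0,\qquad T(I,\varnothing)=\begin{cases}1&\text{if }|I|=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

We now iterate \eqref{recursion}. Think of $I$ as a set of rows and of $J$ as a set of columns. For every pair of nonempty sets $I,J$, select one position $(i,j)\in I\times J$ and call it the \emph{pivot} of $(I,J)$. For now the selection is arbitrary. A \emph{step} from $(I,J)$ deletes either the row or the column of the pivot; we call it a row step or a column step accordingly. A \emph{path} is a sequence of steps that continues until the rows or the columns run out. It is \emph{admissible} if it ends with one row and no columns.

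Let $\mathcal P(I,J)$ be the set of admissible paths starting from $(I,J)$. If $I$ or $J$ is empty, this set consists of the empty path when $|I|=1$, and is empty otherwise. We write $(i,j)\in\pi$ if $(i,j)$ is the pivot at some step of the path $\pi$, and $(i,j)\in\pi_{\rm row}$ if it is the pivot at a row step. No position is the pivot at two steps of one path.

Let $h_k$ denote the complete homogeneous symmetric polynomial of degree $k$, that is,
\[
\sum_{k\ge0}h_k(y_1,\dots,y_m)\,u^k=\prod_{j=1}^m\frac1{1-y_ju},\qquad h_{-1}:=0.
\]
In particular, $h_k(y,\dots,y)=\binom{m+k-1}{k}y^k$ when there are $m\ge1$ variables.

\begin{Lemma}\label{le:paths}
For any selection of pivots and any numbers $y_0,\dots,y_K$,
\begin{align}
T(I,J)&=\sum_{\pi\in\mathcal P(I,J)}\ \prod_{(i,j)\in\pi}\frac1{\beta_j-\alpha_i},\label{pathsum}\\
h_{|I|-1}\big((y_j)_{j\in J}\big)&=\sum_{\pi\in\mathcal P(I,J)}\ \prod_{(i,j)\in\pi_{\rm row}}y_j .\label{pathcount}
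\end{align}
\end{Lemma}

\begin{proof}
Use induction on $|I|+|J|$. If $I$ or $J$ is empty, \eqref{pathsum} is \eqref{boundary}, and \eqref{pathcount} follows from the definition of $h_k$. Otherwise, let $(i,j)$ be the pivot of $(I,J)$ and sort the paths by their first step. Then \eqref{pathsum} follows from \eqref{recursion}, and \eqref{pathcount} follows from the identity
\[
h_k\big((y_l)_{l\in J}\big)=y_j\,h_{k-1}\big((y_l)_{l\in J}\big)+h_k\big((y_l)_{l\in J\setminus\{j\}}\big)
\]
with $k=|I|-1$.
\end{proof}

\section{A pointwise form of the main result}

The left side of \eqref{pathsum} does not depend on the pivots, so we may choose them to make the individual terms small. The next lemma shows that a greedy choice achieves this for all paths at once.

\begin{Lemma}\label{le:greedy}
Let $d_{ij}$, $(i,j)\in I_0\times J_0$, be positive numbers such that
\begin{equation}\label{columns}
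\prod_{i=1}^Nd_{ij}=1\quad\text{for every $j\in J_0$.}
\end{equation}
Let the pivot of each pair $(I,J)$ be a position at which $d_{ij}$ attains its maximum over $I\times J$. If $\pi\in\mathcal P(I_0,J_0)$ and $i^*$ is the row that remains at the end of $\pi$, then
\[
\prod_{(i,j)\in\pi}d_{ij}\ \ge\ \prod_{j=1}^Kd_{i^*j}.
\]
\end{Lemma}

\begin{proof}
The path deletes every column and every row except $i^*$. For $i\ne i^*$, let $u_i$ be the value of $d$ at the pivot of the step that deletes row $i$. For $j\in J_0$, let $v_j$ be its value at the pivot of the step that deletes column $j$. Then
\[
\prod_{(i,j)\in\pi}d_{ij}=\Big(v_0\prod_{i\ne i^*}u_i\Big)\prod_{j=1}^Kv_j.
\]
Let $j^*$ be the column deleted in the last step. Row $i^*$ and column $j^*$ are both present at the start of every step. Since each pivot is a largest remaining entry,
\[
u_i\ge d_{ij^*}\ \ (i\ne i^*),\qquad v_0\ge d_{i^*j^*},\qquad v_j\ge d_{i^*j}\ \ (1\le j\le K).
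\]
By the first two inequalities and \eqref{columns}, the factor in parentheses is at least $\prod_{i=1}^Nd_{ij^*}=1$. The third inequality completes the proof.
\end{proof}

We come to the central inequality of the paper. It requires no normalization of $A$ or $B$.

\begin{Theorem}\label{th:pointwise}
Let $A$ and $B$ have degrees $N,K\ge1$ and no common zeros. For $z\in\C$, put $x_j:=|A(z)/A(\beta_j)|^{1/N}$, $1\le j\le K$. Then the minimal solution $S$ satisfies
\begin{equation}\label{pointwise}
|S(z)|\le\frac1{\delta_B}\sum_{k=0}^{N-1}h_k(x_1,\dots,x_K)
\le\frac1{\delta_B}\sum_{k=0}^{N-1}\binom{K+k-1}{k}\Big(\frac{|A(z)|}{\delta_A}\Big)^{k/N}.
\end{equation}
\end{Theorem}

\begin{proof}
The second inequality holds because $x_j\le(|A(z)|/\delta_A)^{1/N}$. If $A(z)=0$, then $S(z)=1/B(z)$ and the first is clear, so suppose that $A(z)\ne0$. Multiplying $A$ by a nonzero constant changes neither $S$ nor the $x_j$. Multiplying $B$ by $c\ne0$ divides both sides by $|c|$. We may therefore assume \eqref{monic} and use the notation of Section~\ref{se:expansion}.

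For $i\in I_0$ and $j\in J_0$, set
\[
t_j:=|A(\beta_j)|^{1/N}\quad\text{and}\quad d_{ij}:=\frac{|\beta_j-\alpha_i|}{t_j}.
\]
Then \eqref{columns} holds. Choose the pivots as in Lemma~\ref{le:greedy}. For every $\pi\in\mathcal P(I_0,J_0)$, that lemma gives
\[
\prod_{(i,j)\in\pi}d_{ij}\ge\frac{|B(\alpha_{i^*})|}{t_1\cdots t_K}\ge\frac{\delta_B}{t_1\cdots t_K}.
\]
The path has exactly one column step in each column, and so
\[
\prod_{(i,j)\in\pi}|\beta_j-\alpha_i|
=\Big(\prod_{(i,j)\in\pi}d_{ij}\Big)\,t_0t_1\cdots t_K\prod_{(i,j)\in\pi_{\rm row}}t_j
\ \ge\ \delta_B\,t_0\prod_{(i,j)\in\pi_{\rm row}}t_j .
\]
Now apply Lemma~\ref{le:cauchy}, then \eqref{pathsum}, and then \eqref{pathcount} with $y_j=1/t_j$. Since $|A(z)|=t_0^N$ and $x_j=t_0/t_j$, we obtain
\[
|S(z)|\le\frac{t_0^{N-1}}{\delta_B}\,h_{N-1}\Big(\frac1{t_0},\frac1{t_1},\dots,\frac1{t_K}\Big)
=\frac1{\delta_B}\,h_{N-1}(1,x_1,\dots,x_K).
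\]
Finally, $h_{N-1}(1,x_1,\dots,x_K)=\sum_{k=0}^{N-1}h_k(x_1,\dots,x_K)$.
\end{proof}

The first inequality in \eqref{pointwise} is an equality for all $z\ge0$ when $A=z^N$ and $B=\prod_j(1-z/\beta_j)$ with arbitrary $\beta_j>0$. Indeed, $S$ is then the Taylor polynomial of $1/B$ of degree $N-1$ at the origin.

\section{Proof of the main result}\label{se:main}

Parts (i) and (ii) of Theorem~\ref{th:main} will follow by integrating \eqref{pointwise}. For part (iii) we must control individual coefficients, and this requires one more lemma.

\begin{Lemma}\label{le:rigidity}
Let $N\ge3$, and let $A\in\C_N[z]$ satisfy $\|A\|\le1$. If $V=\sum_m v_mz^m$ is a polynomial with $|V|^N\le|A|^{N-1}$ on $\C$, then $|v_m|<1$ for $1\le m\le N-2$.
\end{Lemma}

\begin{proof}
We may assume that $V\not\equiv0$. Put $n=N-1$. By Liouville's theorem, $V^N=cA^{n}$ with $0<|c|\le1$. Since $N$ and $n$ are coprime, the multiplicity of every zero of $A$ is divisible by $N$. Hence
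\[
A=(u+wz)^N\quad\text{and}\quad V=c'(u+wz)^{n}
\]
for some $u,w,c'\in\C$ with $|c'|\le1$. In terms of the coefficients $a_k=\binom Nk u^{N-k}w^k$ of $A$,
\[
|v_m|^N\le\binom nm^N|u|^{N(n-m)}|w|^{Nm}=\kappa\,|a_m|^{n-m}|a_{m+1}|^m\le\kappa,
\]
where
\[
\kappa=\frac{\binom nm^N}{\binom Nm^{n-m}\binom N{m+1}^m}
=\binom nm\Big(\frac{N-m}{N}\Big)^{n-m}\Big(\frac{m+1}{N}\Big)^m=\frac{f(m)f(n-m)}{f(n)}
\]
and $f(k):=(k+1)^k/k!$. We have $f(0)=1$, and the ratio $f(k)/f(k-1)=(1+1/k)^k$ is strictly increasing in $k$. Thus $f(n)/f(n-m)>f(m)$ for $1\le m\le n-1$, which says that $\kappa<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By symmetry it suffices to estimate $S$. H\"older's inequality gives $\big\||A|^{k/N}\big\|_p\le\|A\|_p^{k/N}$. Taking $L^p$ norms in \eqref{pointwise}, we find that
\begin{equation}\label{general}
\|S\|_p\le\frac1{\delta_B}\sum_{k=0}^{N-1}\binom{K+k-1}{k}\Big(\frac{\|A\|_p}{\delta_A}\Big)^{k/N}.
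\end{equation}
As $\delta_A,\delta_B\ge\delta$, this proves (i). The case $p=2$, together with \eqref{norms}, proves (ii).

For (iii), let $\|A\|\le1$ and write $V:=S/\Phi_{N,K}(\delta)=\sum_{m=0}^{N-1}v_mz^m$. By \eqref{pointwise},
\begin{equation}\label{average}
|V(z)|\le\sum_{k=0}^{N-1}\mu_k|A(z)|^{k/N},\qquad
\mu_k:=\binom{K+k-1}{k}\frac{\delta^{-1-k/N}}{\Phi_{N,K}(\delta)}.
\end{equation}
The weights $\mu_k$ are positive and sum to $1$. Taking $z=0$ gives $|v_0|\le1$. Dividing by $|z|^{N-1}$ and letting $z\to\infty$ gives $|v_{N-1}|\le1$. If $N\le2$, we are done, whatever the value of $\delta$.

Let $N\ge3$, and suppose that no $\eps$ works. Then there are an index $1\le m\le N-2$ and pairs $(A_l,B_l)$, with $\|A_l\|\le1$ and $\delta(A_l,B_l)\to0$, such that the coefficient of $z^m$ in the corresponding polynomial $V_l$ has modulus greater than $1$. By \eqref{average}, $|V_l|\le N+1$ on the unit circle. After passing to a subsequence, $A_l\to A_\infty$ in $\C_N[z]$ and $V_l\to V_\infty$ in $\C_{N-1}[z]$. Along this sequence $\mu_{N-1}\to1$ and the other weights tend to $0$. Therefore $|V_\infty|^N\le|A_\infty|^{N-1}$ on $\C$. But $\|A_\infty\|\le1$, and the coefficient of $z^m$ in $V_\infty$ has modulus at least $1$. This contradicts Lemma~\ref{le:rigidity}.
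\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:power}]
Put $x=\delta_*^{-1/N}$, so that $(1-x)^{-K}=\delta_*$. Then
\[
\Phi_{N,K}(\delta_*)\le\frac1{\delta_*}\sum_{k=0}^\infty\binom{K+k-1}{k}x^k=1.
\]
Since $1+k/N\le2-1/N$ for $k\le N-1$, the function $\delta^{2-1/N}\Phi_{N,K}(\delta)$ is nondecreasing. By Corollary~\ref{co:range} we have $\delta\le\delta_*$, and so $\Phi_{N,K}(\delta)\le(\delta_*/\delta)^{2-1/N}$. The same argument applies with $N$ and $K$ exchanged. Now use Theorem~\ref{th:main}(ii).
\end{proof}

\section{Examples}\label{se:examples}

The extremal pairs come from the Chaundy--Bullard identity by an affine change of variable that moves the zeros far from the unit circle.

\begin{Example}\label{ex:extremal}
Let $\delta>0$ satisfy
\begin{equation}\label{condition}
|1-\delta^{-1/N}|<\delta^{-1/K},
\end{equation}
and put $r=\delta^{1/N}$. For a polynomial $L$ of degree $1$, define
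\[
A=L^N\quad\text{and}\quad B=\delta\,(1-L/r)^K.
\]
Where $L=0$ we have $B=\delta$, and where $L=r$ we have $A=\delta$. Hence $\delta(A,B)=\delta$. The minimal solution is
\[
S=\frac1\delta\sum_{k=0}^{N-1}\binom{K+k-1}{k}\Big(\frac Lr\Big)^k,
\]
because this polynomial has degree at most $N-1$ and $L^N$ divides $1-BS$. As $L$ tends to the constant $1$, the polynomial $S$ tends to the constant $\Phi_{N,K}(\delta)$. At the same time $B$ tends to the constant $\delta(1-1/r)^K$, whose modulus is less than $1$ by \eqref{condition}.

First take $L=(1-wz)/(1+w)$ with $w>0$ small. Then $\|A\|_p,\|B\|_p\le1$, and $\|S\|_p\to\Phi_{N,K}(\delta)$ as $w\to0$. Next take $L=1-wz$ with $0<w\le1/N$ small. Then $\|A\|=1$, $\|B\|\le1$, and $\|S\|\ge S(0)=\Phi_{N,K}(\delta)$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The upper bound in (i) is Theorem~\ref{th:main}(i). If $1\le\delta<\delta_*$, then \eqref{condition} holds, and it also holds with $N$ and $K$ exchanged. So Example~\ref{ex:extremal} gives the lower bounds in this range.

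Let $\delta\le1$, and assume by symmetry that $N\ge K$. Then \eqref{condition} holds, because $0\le\delta^{-1/N}-1<\delta^{-1/K}$. It remains to check that $\Phi_{K,N}(\delta)\le\Phi_{N,K}(\delta)$. Reversing the order of summation in \eqref{Phi}, we have
\begin{align*}
\Phi_{K,N}(\delta)&=\sum_{l=1}^K\binom{N+K-1-l}{N-1}\delta^{-2+l/K},\\
\Phi_{N,K}(\delta)&=\sum_{l=1}^N\binom{N+K-1-l}{K-1}\delta^{-2+l/N}.
\end{align*}
For $l\le K$, the ratio of the upper binomial coefficient to the lower one is $\prod_{s=1}^{l-1}\frac{K-s}{N-s}\le1$, and $\delta^{l/K}\le\delta^{l/N}$. So the inequality holds term by term.
\end{proof}

Example~\ref{ex:extremal} shows that the bound for $S$ alone is optimal unless $N<K$ and $\delta<1$. In that remaining case it is optimal up to a factor of $2$.

\begin{Example}
Let $N<K$ and $\delta<1$. With $r$ and $L$ as in Example~\ref{ex:extremal}, put
\[
A=L^N\quad\text{and}\quad B=\delta\,(1-L/r)^{K-1}(1-L).
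\]
Again $\delta(A,B)=\delta$, and now $B\to0$ as $L\to1$. We have
\[
S=\frac1\delta\sum_{k=0}^{N-1}h_k(1/r,\dots,1/r,1)\,L^k,
\]
with $K-1$ variables equal to $1/r$. As $L\to1$, this tends to a constant that is at least $\Phi_{N,K-1}(\delta)$. Finally, $\Phi_{N,K-1}(\delta)>\frac12\Phi_{N,K}(\delta)$, since for $k\le N-1$ the ratio of the corresponding terms is $(K-1)/(K+k-1)>1/2$.
\end{Example}

\section{Final remarks}

\subsection{Dependence on the degrees}
Let $n=\max(N,K)$. By Theorems~\ref{th:main}(iii) and~\ref{th:sharp}, the largest value of $\max\{\|R\|,\|S\|\}$, subject to $\|A\|,\|B\|\le1$ and $\delta(A,B)=\delta$, is asymptotic to
\[
\binom{N+K-2}{N-1}\,\delta^{-2+1/n}\qquad\text{as $\delta\to0$.}
\]
If one constant is to serve for all $\delta$, it must be larger. For instance, when $N=K$ we have $\delta_*=2^N$, and the Chaundy--Bullard identity at $z=1/2$ gives $\Phi_{N,N}(\delta_*)=1/2$. Since $\delta^{2-1/N}\Phi_{N,N}(\delta)$ is nondecreasing, the assumption $\|A\|_p,\|B\|_p\le1$ implies
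\[
\|R\|_p,\|S\|_p\le4^{N-1}\delta^{-2+1/N},
\]
and by Theorem~\ref{th:sharp} the constant $4^{N-1}$ is the best possible.

\subsection{More than two polynomials}
The following theorem answers the question in \cite[Section 10]{FHRT2}, with the optimal exponent in place of $2$. We reduce to two polynomials by taking linear combinations. This idea is used in \cite{FHRT1} in the case where one of the polynomials is fixed.

\begin{Theorem}\label{th:several}
Let $A_1,\dots,A_q$ be polynomials with no common zero, $\max_i\deg A_i=N\ge1$, and $\sum_i\|A_i\|\le1$. Put
\[
\delta:=\min\Big\{\sum_{i=1}^q|A_i(z)|:\ \prod_{i=1}^qA_i(z)=0\Big\}.
\]
Then there are $R_1,\dots,R_q\in\C_{N-1}[z]$ with $\sum_iA_iR_i=1$ and
\[
\max_i\|R_i\|\le C\delta^{-2+1/N},
\]
where $C$ depends only on $N$.
\end{Theorem}

\begin{proof}
Give $\C^q$ the $\ell^1$ norm $|\cdot|$, and put $F=(A_1,\dots,A_q)$. For $z\in\C$, let $\gamma$ be a zero of $\prod_iA_i$ nearest to $z$. Every zero $\alpha$ of every $A_i$ satisfies $|\gamma-\alpha|\le2|z-\alpha|$. Hence $|A_i(\gamma)|\le2^N|A_i(z)|$ for all $i$, and
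\begin{equation}\label{lower}
|F(z)|\ge2^{-N}\delta\quad\text{for all $z\in\C$.}
\end{equation}

The coefficients of $F$ are vectors of norm at most $1$. They span a subspace $X$ of dimension $d\le N+1$. By Auerbach's lemma, $X$ has a basis of unit vectors whose coordinate functionals $f_1,\dots,f_d$ have norm $1$. Extend these to $\C^q$ with the same norm. Note that $\max_l|f_l(x)|\ge|x|/d$ for $x\in X$.

Let $\varphi=d^{-1}\sum_l\xi_lf_l$, where the $\xi_l$ are independent and uniformly distributed on the unit disk. Then $\varphi$ has norm at most $1$. Given $x\in X\setminus\{0\}$, choose $l$ with $|f_l(x)|\ge|x|/d$ and condition on the variables other than $\xi_l$. This gives
\begin{equation}\label{smallball}
\mathbb P\big(|\varphi(x)|<\eta\big)\le\big(d^2\eta/|x|\big)^2\qquad(\eta>0).
\end{equation}

Let $\psi$ be an independent copy of $\varphi$, and set $A=\varphi\circ F$ and $B=\psi\circ F$. Then $\|A\|,\|B\|\le1$, and almost surely both polynomials have degree $N$. Take
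\[
\eta=\frac{2^{-N}\delta}{2\sqrt N\,(N+1)^2}.
\]
Condition on $\varphi$. By \eqref{lower} and \eqref{smallball}, the probability that $|B|<\eta$ at some zero of $A$ is at most $N\cdot\frac1{4N}=\frac14$. The same holds with $A$ and $B$ exchanged. So we can fix $\varphi$ and $\psi$ with $\deg A=\deg B=N$ and $\delta(A,B)\ge\eta$.

By Corollary~\ref{co:power}, the minimal solutions for this pair have norm at most $\sqrt{N+1}\,(2^N/\eta)^{2-1/N}$. If $e_1,\dots,e_q$ is the standard basis of $\C^q$, the polynomials $R_i=\varphi(e_i)R+\psi(e_i)S$ have the required properties.
\end{proof}

The exponent is optimal for every $q\ge2$, even without a restriction on the degrees of the $R_i$. To see this, take $A_i=z^N/(2q-2)$ for $i<q$ and $A_q=(r-z)^N/2$, where $0<r\le1/N$. Then $\delta=r^N/2$, and in any solution the coefficient of $z^{N-1}$ in $R_q$ is $2\binom{2N-2}{N-1}r^{1-2N}$. We make no claim that our constant $C$ is optimal.

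No normalization is specified in the question in \cite{FHRT2}. If we assume only that $\|A_i\|\le1$ for each $i$, dividing by $q$ gives the bound $Cq^{1-1/N}\delta^{-2+1/N}$. Under this weaker assumption, no bound $C\delta^{-2}$ with $C$ independent of $q$ can hold. Indeed, for $q/2$ copies of $z$ and $q/2$ copies of $1-z$ we have $\delta=q/2$, and evaluation at $0$ gives $\max_i\|R_i\|\ge1/\delta$.

\subsection*{Open problem}
The number $\eps$ in Theorem~\ref{th:main}(iii) comes from a compactness argument. The proof shows that the restriction $\delta\le\eps$ is not needed when $N,K\le2$, nor for the first and last coefficients of $R$ and $S$. We have not been able to remove it in general. Does Theorem~\ref{th:main}(ii) remain true without the factors $\sqrt{K+1}$ and $\sqrt{N+1}$?

\end{document}
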